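\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{}[theorem]

\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\sloppy

\title{Coupled sets in represented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geelen, Gerards, and Whittle proved that, if no circuit of a represented matroid contains three elements of a given independent set, then the matroid is described by a frame matrix together with patches, each attached to at most three unit columns. We give a short proof of their theorem, in its full generality, using linear algebra and the matroid intersection theorem.
\end{abstract}

\maketitle

\section{Introduction}

A set of elements in a matroid is {\em coupled} if every circuit meets it in at most two elements. The standard examples come from {\em frame matrices}, which have no more than two non-zero entries per column. In such a matrix the {\em unit columns}, those with a single non-zero entry, form a coupled set. Geelen, Gerards, and Whittle~\cite{GGW} showed that, given enough connectivity, there are no other examples.

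\begin{theorem}\label{5conn}
Let $A$ be a matrix whose column matroid is vertically $5$-connected, and let $X$ be a coupled independent set of at least four columns. Then some frame matrix with the same row-space as $A$ has unit columns in the positions indexed by $X$.
\end{theorem}

Their main theorem~\cite[Theorem 15.1]{GGW}, which is Theorem~\ref{main} below, assumes nothing about connectivity. It says that a coupled independent set in a represented matroid $M$ can be enlarged, using points of the ambient geometry, to a coupled independent set $V$ such that each component of $(M\cup V)/V$ attaches to at most three elements of $V$. We give a short proof of that theorem. Apart from elementary matroid theory, we use only the matroid intersection theorem and the coordinatization of projective geometries.

\section{Background}

\subsection*{Earlier work}
Coupled triples were characterized in cographic matroids by Chakravarti and Robertson~\cite{CR} and in binary matroids by Seymour~\cite{Seymour:triples}. Seymour's theorem implies the two-linkage theorem for graphs~\cite{Seymour:linkage,Thomassen}, of which Humeau and Pous~\cite{HP} have recently given a direct proof. As explained in~\cite{GGW}, Theorem~\ref{main} generalizes these results. We use none of them.

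The only previous proof of Theorem~\ref{main} that we know is the original one. There an element is deleted, the rest of the matroid is decomposed by induction, and the element is put back. To locate it, the authors apply Motzkin's version of the Sylvester--Gallai Theorem to a gammoid defined on a skeleton graph. They must also realize parts of that graph as minors, match its separations with those of the matroid, and keep it $3$-connected while patches are refined.

\subsection*{The present proof}
We work with the points that can be added singly to a coupled set; we call them {\em nodes}. Two nodes may conflict, as they do on either side of a Whitney flip. A short linking argument (Lemma~\ref{conflict}) shows that a conflict occurs only behind a separation of order at most two. It follows that one coupled set accommodates all nodes, each with at most two attachments (Lemma~\ref{all nodes}). Now remove an element $x$ from the given coupled set and take a maximal part of the matroid that is connected to the remaining elements and does not span $x$. The neighbours of $x$ in that part are nodes. Putting $x$ back therefore creates only bridges with at most three attachments. No graph appears in the argument.

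\subsection*{Borrowed ideas}
The language of bridges and torsos is from~\cite{GGW}. So is the roundness of torsos (Lemma~\ref{round}), which is there traced to Tutte. Our tight separations are modelled on the tight sets of~\cite{GGW}, and the idea of testing a patch by linking its attachments to the roots (Lemma~\ref{transfer}) is used in~\cite[Section 13]{GGW}. Lemma~\ref{linking} is a form of Tutte's linking theorem~\cite{Tutte:Menger}, and its derivation from matroid intersection is standard. Taking a maximal connected part that avoids $x$ is the device by which Tutte~\cite{Tutte:draw} finds peripheral circuits; see Bixby and Cunningham~\cite{BC} for matroids. What we add is the analysis of nodes in Section~\ref{nodes} and its use in Section~\ref{main section}.

\section{Rooted matroids}\label{rooted}

We follow Oxley~\cite{Oxley} for matroid terminology and recall the setting of~\cite{GGW}. A {\em modular space} is a connected, possibly infinite, matroid of finite rank in which all pairs of flats are modular. A {\em rooted matroid} $(M,Q,V)$ consists of a modular space $Q$, a finite restriction $M$ of $Q$, and an independent set $V$ of $Q$. It is {\em coupled} if $V$ is coupled in $Q|(E(M)\cup V)$.

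The {\em bridges} are the components of the matroid induced on $E(M)$ by projecting from $V$; each element spanned by $V$ is a bridge by itself. The {\em attachments} of a bridge $B$ form the least subset $Z$ of $V$ whose span contains the intersection of the spans of $B$ and $V$. The bridge is a {\em patch} if $|Z|\le 3$ and $Z$ is coupled in $Q|(B\cup Z)$, and $(M,Q,V)$ is a {\em patchwork} if all of its bridges are patches. (In~\cite{GGW} the second condition on a patch is that its rooted torso is a framework. The equivalence is noted there; in coordinates it is Lemma~\ref{criterion}(i).) Thus a coupled rooted matroid is a patchwork when no bridge has more than three attachments.

We need only consider $|V|\ge 4$. A modular space of rank at least four simplifies to the projective geometry of a vector space over a division ring; see~\cite{Birkhoff} and~\cite[Section 7]{GGW}. Loops and parallel copies affect none of the properties above, so we may work with sets of vectors.

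From now on, vector spaces are left vector spaces over a fixed division ring, and $\spn{\cdot}$ denotes linear span. A {\em rooted set} is a pair $(E,Y)$ of finite sets of vectors with $Y$ independent. Its {\em space} is $\spn{E,Y}$, and it is {\em coupled} if $Y$ is coupled in $E\cup Y$. The {\em weight} of a vector in $\spn{Y}$ is its number of non-zero coordinates with respect to $Y$. In Sections~\ref{retractions}--\ref{nodes}, $(E,Y)$ is a rooted set with space $U$.

\section{Retractions}\label{retractions}

Let $W$ be a subspace with $Y\subseteq W\subseteq U$. A {\em retraction onto $W$} is a linear map $\pi:U\to W$ that fixes $W$ pointwise and whose kernel is spanned by members of $E$. In other words, $\pi$ contracts a subset of $E$ that is a basis modulo $W$. A {\em retraction of $(E,Y)$} is a retraction onto $\spn{Y}$, and the images of a vector $u\in U$ under these maps are the {\em shadows} of $u$ in $(E,Y)$. Retractions can be composed and factored:
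\begin{itemize}
\item[(R1)] Let $\pi$ be a retraction onto $W$, and let $(E',Y)$ be a rooted set with space $W$ in which each member of $E'$ is a multiple of a member of $\pi(E)$. If $q$ is a retraction onto $W'$ for $(E',Y)$, then $q\pi$ is a retraction onto $W'$ for $(E,Y)$. In particular, each shadow of $\pi(u)$ in $(E',Y)$ is a shadow of $u$ in $(E,Y)$.
\item[(R2)] For each retraction $p$ of $(E,Y)$ there is a retraction $\pi$ onto $W$ with $p=p\pi$.
\end{itemize}
For (R1), note that $\ker(q\pi)=\ker\pi+\ker q$ and that $e-\pi(e)\in\ker\pi$ for $e\in E$. For (R2), choose the basis modulo $W$ from $E\cap\ker p$. When applying (R1) we often use the fact that $E\cap W\subseteq\pi(E)$.

A vector is a {\em node} of $(E,Y)$ if all of its shadows have weight at most one. The {\em attachments} of a vector are the elements of $Y$ that occur with non-zero coefficient in at least one of its shadows. We call $(E,Y)$ {\em anchored} if every non-zero vector in $U$ has a non-zero shadow. In that case, by (R2), only the zero vector is killed by all retractions onto $W$. Hence $(E,V)$ is also anchored for each independent set $V$ with $Y\subseteq V\subseteq U$.

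It may help to picture a connected graph whose vertices form a basis of $U$, with $Y$ a non-empty set of vertices and $E$ the set of differences of adjacent vertices. A retraction contracts a spanning forest rooted at $Y$, and the shadow of a vertex is its root. So every vertex is a node.

\begin{lemma}\label{criterion}
\leavevmode
\begin{itemize}
\item[(i)] $(E,Y)$ is coupled if and only if every shadow of every member of $E$ has weight at most two.
\item[(ii)] If $(E,Y)$ is coupled and $v\in U\setminus\spn{Y}$, then $(E,Y\cup\{v\})$ is coupled if and only if $v$ is a node of $(E,Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
If a retraction $p$ contracts the basis $I$, then the weight of $p(u)$ is the number of elements of $Y$ used when $u$ is written in the basis $Y\cup I$. Taking fundamental circuits gives the ``only if'' parts of both statements.

Suppose that the members of $E$ have shadows of weight at most two, and let $C$ be a circuit of $E\cup Y$. Choose a maximal $I\subseteq C\setminus Y$ that is independent modulo $\spn{Y}$, and a retraction $p$ that kills $I$. The vectors $p(e)$, for $e\in C\setminus I$, form a circuit. Write them as the $m$ columns of a matrix with rows indexed by $Y$. There are at least $m-1$ non-zero rows, and each of these has at least two non-zero entries. Counting entries by columns gives $2(m-1)\le 2m-|C\cap Y|$. This proves~(i).

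Now let $v$ be a node, let $p$ be a retraction onto $\spn{Y,v}$, and let $e\in E$. Write $p(e)=\alpha v+c$ with $c\in\spn{Y}$. If $\alpha=0$, then $c$ is a shadow of $e$ in $(E,Y)$ by (R1). Otherwise, contracting $p(e)$ shows that $-\alpha^{-1}c$ is a shadow of $v$. In both cases $p(e)$ has weight at most two, so (ii) follows from (i).
\end{proof}

\subsection*{Bridges}
A {\em bridge over $W$} is a component of the matroid that $E$ represents in $U/W$. The spans of the bridges are independent modulo $W$. The {\em torso} of a bridge $B$ is the set of all vectors $\pi(e)$, where $e\in B$ and $\pi$ is a retraction onto $W$. Fundamental circuits stay within components, so $e-\pi(e)$ is a combination of contracted members of $B$. Thus the torso depends only on $B$ and $W$, and lies in $\spn{B}\cap W$. It spans this subspace, since $\pi$ fixes $W$. The bridges over $\spn{Y}$ are the {\em bridges of $(E,Y)$}, as in Section~\ref{rooted}.

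\begin{lemma}\label{round}
If the torso $T$ of a bridge $B$ over $W$ is contained in the union of two subspaces of $W$, then it is contained in one of them.
\end{lemma}

\begin{proof}
Otherwise we can enlarge the subspaces to hyperplanes $H_1$ and $H_2$ of $W$ so that $T$ contains vectors $t_1\in H_1\setminus H_2$ and $t_2\in H_2\setminus H_1$. Let $L=H_1\cap H_2$, and let $N$ be the matroid represented in $U/L$ by $B$ together with two new elements $t_1$ and $t_2$. Since $W=L\oplus\spn{t_1,t_2}$, the matroid $N/\{t_1,t_2\}$ is connected. So $B$ lies in one component of $N$. That component also contains the non-loops $t_1$ and $t_2$, as $B$ spans them.

Let $C$ be a circuit of $N$ containing $t_1$ and $t_2$. Then $C\cap B$ is a circuit modulo $W$, and some combination $w$ of its members lies in $\alpha_1t_1+\alpha_2t_2+L$, with $\alpha_1,\alpha_2\neq 0$. Contracting all but one member of $C\cap B$ shows that $w$ is a multiple of a member of $T$. However, $w\notin H_1\cup H_2$.
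\end{proof}

\section{Connectivity}

A {\em separation} of $(E,Y)$ is a pair $(R,P)$ of subspaces of $U$ with $Y\subseteq R$ and $E\subseteq R\cup P$. Its {\em guts} is $R\cap P$, and its {\em order} is
$$\dim(R\cap P)=\dim R+\dim P-\dim U.$$
Each retraction onto $R$ has its kernel in $P$, and so maps $P$ onto the guts. For $S\subseteq U$, let $\kappa(S)$ be the maximum of $\dim p(\spn{S})$ over all retractions $p$ of $(E,Y)$.

We use Edmonds' matroid intersection theorem~\cite{Edmonds}: for two matroids on $E$ with rank functions $r_1$ and $r_2$, the largest size of a common independent set is the minimum of $r_1(A)+r_2(E\setminus A)$ over all $A\subseteq E$.

\begin{lemma}\label{linking}
For each $S\subseteq U$, the least order of a separation $(R,P)$ with $S\subseteq P$ is $\kappa(S)$. Moreover, on any finite subset of $U$, the function $\kappa$ is the rank function of a matroid.
\end{lemma}

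\begin{proof}
We may assume that $S$ is a subspace. Let $r_1$ and $r_2$ be the rank functions on $E$ modulo $\spn{Y}$ and modulo $S$, respectively. If the retraction $p$ contracts the $r_1$-basis $I$, then
$$\dim p(S)=\dim S+r_2(I)-(\dim U-|Y|).$$
The maximum of $r_2(I)$ is the largest size of a common independent set. By Edmonds' theorem,
$$\kappa(S)=\min_{A\subseteq E}\big(\dim\spn{Y,A}+\dim\spn{S,E\setminus A}-\dim U\big),$$
which gives the first statement.

If $(R,P)$ and $(R',P')$ are separations, then so are $(R\cap R',P+P')$ and $(R+R',P\cap P')$, and the sum of the orders is unchanged. Hence $\kappa$ is submodular. It is clearly monotone, with $0\le\kappa(S)\le|S|$.
\end{proof}

\begin{lemma}\label{splice}
Let $(R,P)$ be a separation with guts $G$, and let $p$ be a retraction of $(E,Y)$. Then $p(P)=p(G)$. If $p$ is injective on $G$, then $(E\cap R,Y)$ has space $R$, the restriction $p|_R$ is a retraction of $(E\cap R,Y)$, and $p\pi$ is a retraction of $(E,Y)$ for every retraction $\pi$ onto $R$.
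\end{lemma}

\begin{proof}
Let $p$ contract $I$. Each $w\in P$ can be written as $p(w)+b+b'$ with $b\in\spn{I\cap R}$ and $b'\in\spn{I\setminus R}\subseteq P$. Then $w-b'\in G$ and $p(w-b')=p(w)$. If $p$ is injective on $G$, then $\spn{I\setminus R}\cap R\subseteq G\cap\ker p=0$, so $R=\spn{Y}\oplus\spn{I\cap R}$. The last assertion follows from (R1).
\end{proof}

Let $V$ be an independent set with $Y\subseteq V\subseteq U$. A subset $Z$ of $V$ is {\em linked} to $Y$ if some retraction of $(E,Y)$ sends the elements of $Z$ to non-zero multiples of distinct elements of $Y$.

\begin{lemma}\label{transfer}
Let $Z\subseteq V$ be linked to $Y$, let $(R,P)$ be a separation of $(E,V)$ with guts $\spn{Z}$, and let $w\in P$. Then each shadow of $w$ in $(E,V)$ lies in $\spn{Z}$ and has the same weight as some shadow of $w$ in $(E,Y)$.
\end{lemma}

\begin{proof}
A retraction $\rho$ of $(E,V)$ factors as $\rho\pi$, where $\pi$ is a retraction onto $R$. Now $\pi(w)\in\spn{Z}$, so $\rho(w)=\pi(w)$. If $p$ links $Z$ to $Y$, then $p\pi(w)$ has the same weight as $\pi(w)$, and it is a shadow of $w$ in $(E,Y)$ by Lemma~\ref{splice}.
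\end{proof}

\subsection*{Tight separations}
A separation $(R,P)$ with guts $G$ is {\em tight} if, for each $c\in R$, some retraction of $(E,Y)$ is injective on $\spn{G,c}$.

\begin{lemma}\label{tight}
For each $S\subseteq U$ there is a tight separation $(R,P)$ of order $\kappa(S)$ with $S\subseteq P$.
\end{lemma}

\begin{proof}
Among the separations of order $\kappa(S)$ with $S\subseteq P$, take one with $P$ maximal, and let $G$ be its guts. For $c\in R$ we have $\kappa(\spn{P,c})\ge\dim G$. By Lemma~\ref{linking} and maximality, the inequality is strict when $c\notin G$. By Lemma~\ref{splice}, it follows that $\kappa(\spn{G,c})=\kappa(\spn{P,c})\ge\dim\spn{G,c}$.
\end{proof}

\section{Nodes}\label{nodes}

We first show that a node cannot straddle a tight separation whose guts comes from nodes.

\begin{lemma}\label{straddle}
Suppose that $(E,Y)$ is anchored. Let $(R,P)$ be a tight separation whose guts $G$ is spanned by images of nodes under retractions onto $R$. Then every node lies in $R\cup P$.
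\end{lemma}

\begin{proof}
Let $u\notin P$ be a node, and let $c$ be its image under one retraction onto $R$. Then $c\notin G$, and $\pi(u)-c\in G$ for every retraction $\pi$ onto $R$. Choose a retraction $p$ of $(E,Y)$ that is injective on $\spn{G,c}$. By Lemma~\ref{splice}, each $p\pi$ is a retraction of $(E,Y)$. So $p(G)$ is spanned by vectors of weight at most one; say $p(G)=\spn{Y_0}$ with $Y_0\subseteq Y$.

The vectors $p\pi(u)$ and $p(c)$ are shadows of $u$, so they have weight at most one. They agree outside $Y_0$, and $p(c)\notin\spn{Y_0}$. Hence they are equal, and so $\pi(u)=c$. Thus every retraction onto $R$ kills $u-c$. Since $(E,Y)$ is anchored, $u=c\in R$.
\end{proof}

For $Z\subseteq Y$, let $P_Z$ be the subspace of all vectors whose attachments lie in $Z$.

\begin{lemma}\label{pieces}
If $(E,Y)$ is anchored and $Z\subseteq Y$, then there is a separation $(R_Z,P_Z)$ with guts $\spn{Z}$ such that every node lies in $R_Z\cup P_Z$.
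\end{lemma}

\begin{proof}
Since $\kappa(P_Z)=|Z|$, there is a tight separation $(R_Z,P)$ of order $|Z|$ with $P_Z\subseteq P$. Its guts contains $Z$, and so equals $\spn{Z}$. Then $P=P_Z$ by Lemma~\ref{splice}. The elements of $Z$ are nodes, so Lemma~\ref{straddle} applies.
\end{proof}

Adding one node to $Y$ may spoil another. For example, if $Y=\{a,b\}$ and $E=\{u-a,u-b\}$, with $a,b,u$ independent, then both $u$ and $a+b-u$ are nodes, but the second has weight three with respect to $Y\cup\{u\}$. The next lemma, which is the heart of the proof, traces every such conflict to a separation of order at most two.

\begin{lemma}\label{conflict}
Let $u\notin\spn{Y}$ be a node of $(E,Y)$, and suppose that some node of $(E,Y)$ is not a node of $(E,Y\cup\{u\})$. Then there are a tight separation $(R,P)$ with $R\neq U$, and retractions $\pi_1$ and $\pi_2$ onto $R$, such that
\begin{itemize}
\item[(i)] the vectors $a_1=\pi_1(u)$ and $a_2=\pi_2(u)$, which may be equal, span the guts, and
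\item[(ii)] for each $i\in\{1,2\}$, the vector $a_1-a_2$ is a multiple of a member of $\pi_i(E)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a node $u'$ of $(E,Y)$ and a retraction $p$ onto $\spn{Y,u}$ such that $p(u')$ has weight at least two. The coefficient of $u$ in $p(u')$ is non-zero, since otherwise $p(u')$ would be a shadow of $u'$ in $(E,Y)$. Let $F$ be the hyperplane $\spn{Y}+\ker p$. After scaling $u'$, we have $u'=u+c$, where $c\in F$ and $p(c)\neq 0$. After scaling the members of $E\setminus F$, we have
$$E\setminus F=\{u-d: d\in D\}$$
for a non-empty set $D\subseteq F$. Contracting $u-d$ gives a retraction $\rho_d$ onto $F$ with $\rho_d(u)=d$ and $\rho_d(u')=c+d$. So, for each $d\in D$, both $d$ and $c+d$ are nodes of $(E\cap F,Y)$.

Compute $\kappa$ in $(E\cap F,Y)$. The retraction $p|_F$ shows that $\kappa(\{c\})=1$. Suppose that $\kappa(D)\ge 3$. By Lemma~\ref{linking}, we can augment $\{c\}$ by two members $d$ and $d'$ of $D$, so that $q(c)$, $q(d)$, and $q(d')$ are independent for some retraction $q$. Then $q(d)$ and $q(d')$ are multiples of two distinct elements of $Y$, and $q(c)$ has a non-zero coordinate at a third. The vectors $q(c+d)$ and $q(c+d')$ share that coordinate and have weight at most one. They are therefore equal, which is a contradiction. Thus $\kappa(D)\le 2$.

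Let $(R,P_0)$ be a tight separation of $(E\cap F,Y)$ of order $\kappa(D)$ with $D\subseteq P_0$, and let $G$ be its guts. Put $P=\spn{P_0,u}$. Then $(R,P)$ is a separation of $(E,Y)$ with guts $G$. It is tight, because each retraction $q$ of $(E\cap F,Y)$ extends to a retraction $q\rho_d$ of $(E,Y)$.

Finally, take $q$ with $\dim q(\spn{D})=\dim G$, and use (R2) to write $q=q\pi$, where $\pi$ is a retraction of $F$ onto $R$. Then $\pi(D)$ spans $G$. Choose $d_1,d_2\in D$ whose images span $G$, and let $\pi_i=\pi\rho_{d_i}$. Now $a_i=\pi(d_i)$, while $\pi_1(u-d_2)=a_1-a_2$ and $\pi_2(u-d_1)=a_2-a_1$.
\end{proof}

We can now deal with all nodes at once.

\begin{lemma}\label{all nodes}
If $(E,Y)$ is coupled and anchored, then there is an independent set $V$, with $Y\subseteq V\subseteq U$, such that
\begin{itemize}
\item[(a)] $(E,V)$ is coupled,
\item[(b)] every node of $(E,Y)$ is a node of $(E,V)$ and has at most two attachments in $(E,V)$, and
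\item[(c)] every subset of $V$ of size at most two is linked to $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
We first note that (a) and (b) imply (c). By (a) and Lemma~\ref{criterion}(ii), the elements of $V$ are nodes of $(E,Y)$. Singletons are then linked because $(E,Y)$ is anchored. If a pair $\{a,b\}\subseteq V$ is not linked, then each retraction of $(E,Y)$ sends $a$ and $b$ to multiples of a common element of $Y$. So $a+b$ is a node of $(E,Y)$, contrary to (b).

We prove (a) and (b) by induction on $\dim U-|Y|$. If all nodes lie in $\spn{Y}$, take $V=Y$. So let $u\notin\spn{Y}$ be a node. The rooted set $(E,Y\cup\{u\})$ is coupled and anchored, and if it retains all nodes of $(E,Y)$, then we apply induction to it. Otherwise, take $(R,P)$, $\pi_i$, and $a_i$ from Lemma~\ref{conflict}, and let
$$E'=(E\cap R)\cup\{a_1-a_2\}.$$
By tightness and Lemma~\ref{splice}, $(E',Y)$ has space $R$ and is anchored. By (R1), applied to $\pi_1$ and $\pi_2$, it is coupled, and its nodes include $a_1$, $a_2$, and all nodes of $(E,Y)$ that lie in $R$. Let $V\subseteq R$ be given by induction for $(E',Y)$. For $Z\subseteq V$, let $(R_Z,P_Z)$ be the separation of $(E',V)$ given by Lemma~\ref{pieces}.

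\begin{claim}
There is a set $Z\subseteq V$ with $|Z|\le 2$ and $a_1,a_2\in P_Z$.
\end{claim}

\begin{proof}[Proof of claim]
Both $a_1$ and $a_2$ are nodes of $(E',V)$. If they lie in $\spn{V}$, then each has weight at most one and the claim is clear. So assume, by symmetry, that $a_1\notin\spn{V}$, and let $Z$ be its set of attachments. Then $|Z|\le 2$ and $a_1\in P_Z\setminus R_Z$. The node $a_2$ and the member $a_1-a_2$ of $E'$ both lie in $R_Z\cup P_Z$. Their sum is not in $R_Z$, so one of them is in $P_Z$. In either case $a_2\in P_Z$.
\end{proof}

By the claim, $R\cap(P_Z+P)=P_Z$. Hence $(R_Z,P_Z+P)$ is a separation of $(E,V)$ with guts $\spn{Z}$. Let $w$ be a member of $E$ or a node of $(E,Y)$. By Lemma~\ref{straddle} for $(R,P)$, and then Lemma~\ref{pieces} for $(E',V)$, the vector $w$ lies in $R_Z$ or in $P_Z+P$.

Suppose that $w\in R_Z$. Each retraction of $(E,V)$ fixes the guts, so, by Lemma~\ref{splice}, it restricts to a retraction of $(E\cap R_Z,V)$. By (R1), each shadow of $w$ in $(E,V)$ is therefore a shadow of $w$ in $(E',V)$.

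Suppose instead that $w\in P_Z+P$. By induction, $Z$ is linked to $Y$ in $(E',Y)$, and hence in $(E,Y)$ by (R1). By Lemma~\ref{transfer}, each shadow of $w$ in $(E,V)$ lies in $\spn{Z}$ and has the weight of a shadow of $w$ in $(E,Y)$.

In both cases, the shadows of $w$ in $(E,V)$ have weight at most two when $w\in E$, and (b) holds for $w$ when $w$ is a node. Lemma~\ref{criterion}(i) now gives (a).
\end{proof}

\section{The main theorem}\label{main section}

It suffices to control the bridges at one root.

\begin{lemma}\label{one root}
Let $(E,X)$ be a coupled rooted set and let $x\in X$. Then there is an independent set $V^+$, with $X\subseteq V^+\subseteq\spn{E,X}$, such that $(E,V^+)$ is coupled and each of its bridges that attaches to $x$ has at most three attachments.
\end{lemma}

\begin{proof}
Let $Y=X\setminus\{x\}$. Choose a maximal set $K\subseteq E$ such that $(K,Y)$ is anchored and its space $W$ does not contain $x$; the empty set has these properties. Let $W^+=\spn{W,x}$. Each retraction $q$ of $(K,Y)$ extends to a retraction of $(K,X)$ by setting $q(x)=x$. Thus, by (R1),
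\begin{equation}\tag{$*$}
\text{$q\pi$ is a retraction of $(E,X)$ for each retraction $\pi$ onto $W^+$.}
\end{equation}

\begin{claim}\label{neighbours}
If $e\in E\setminus K$ and $\pi$ is a retraction onto $W^+$, then $\pi(e)$ is a multiple of $x+u$ for some node $u$ of $(K,Y)$.
\end{claim}

\begin{proof}[Proof of claim]
Let $t=\pi(e)$; we may assume that $t\neq 0$. If $t\notin W$, then $t=\alpha(x+u)$ with $\alpha\neq 0$ and $u\in W$. By $(*)$, the vector $x+q(u)$ has weight at most two for each retraction $q$ of $(K,Y)$, so $u$ is a node.

Suppose that $t\in W$. Write $e-t$ as a combination, with non-zero coefficients, of a set $I\subseteq E$ that is independent modulo $W^+$, and let $K'=K\cup I\cup\{e\}$. The space of $(K',Y)$ is $W\oplus\spn{I}$, which does not contain $x$. Consider a non-zero vector $w$ in this space. If $w\notin\spn{I}$, then contracting $I$ sends $w$ to a non-zero vector of $W$. Otherwise, choose $f\in I$ occurring in $w$. Contracting $(I\setminus\{f\})\cup\{e\}$ sends $f$, and hence $w$, to a non-zero multiple of $t$. Since $(K,Y)$ is anchored, it follows from (R1) that $(K',Y)$ is anchored. This contradicts the maximality of $K$.
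\end{proof}

Apply Lemma~\ref{all nodes} to $(K,Y)$ to obtain $V\subseteq W$, and let $V^+=V\cup\{x\}$. For $Z\subseteq V$, let $(R_Z,P_Z)$ be the separation of $(K,V)$ given by Lemma~\ref{pieces}, and let $R_Z^+=\spn{R_Z,x}$ and $P_Z^+=\spn{P_Z,x}$. The members of $K$ and the nodes of $(K,Y)$ all lie in $R_Z\cup P_Z$. So, by~\ref{neighbours}, the torso of each bridge over $W^+$ lies in $R_Z^+\cup P_Z^+$. By Lemma~\ref{round}, it lies in one of these two subspaces.

\begin{claim}\label{cover}
For each $e\in E\setminus K$ there are a set $Z\subseteq V$ with $|Z|\le 2$, and a separation $(R,P)$ of $(E,V^+)$ with guts $\spn{Z,x}$, such that $e\in P$.
\end{claim}

\begin{proof}[Proof of claim]
Let $T$ be the torso of the bridge over $W^+$ that contains $e$. This bridge is disjoint from $K$, so \ref{neighbours} applies to each member of $T$. We first find $Z$ with $T\subseteq P_Z^+$. If $T$ contains a non-zero multiple of $x+u$, where $u$ is a node outside $\spn{V}$, let $Z$ be the set of attachments of $u$ in $(K,V)$. Then $|Z|\le 2$ and $u\in P_Z\setminus R_Z$, so $T\not\subseteq R_Z^+$ and hence $T\subseteq P_Z^+$. Otherwise each $u$ that arises is a multiple of an element of $V$. If $T\subseteq\spn{x}$, take $Z=\emptyset$. If not, some $v\in V$ occurs in a member of $T$. Then $T$ is covered by $\spn{x,v}$ and $\spn{V^+\setminus\{v\}}$, so $T\subseteq\spn{x,v}$ by Lemma~\ref{round}, and we take $Z=\{v\}$.

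Let $P$ be the span of $P_Z^+$ and all bridges over $W^+$ whose torsos lie in $P_Z^+$. Let $R$ be the span of $R_Z^+$ and the other bridges over $W^+$. The spans of the bridges are independent modulo $W^+$, and each meets $W^+$ in the span of its torso. Hence $R\cap P=R_Z^+\cap P_Z^+=\spn{Z,x}$.
\end{proof}

Now consider a bridge $B$ of $(E,V^+)$. If $B\subseteq K$, then $B$ does not attach to $x$. Its torso consists of shadows of its members in $(K,V)$, and these have weight at most two.

Otherwise, apply \ref{cover} to some $e\in B\setminus K$. Since $R\cap P\subseteq\spn{V^+}\subseteq R$, the subspaces $R$ and $P$ are independent modulo $\spn{V^+}$, so $B\subseteq P$. By Lemma~\ref{all nodes}(c) and $(*)$, the set $Z\cup\{x\}$ is linked to $X$ in $(E,X)$. By Lemma~\ref{transfer}, the torso of $B$ lies in $\spn{Z,x}$ and consists of vectors of weight at most two. In particular, $B$ has at most three attachments.

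Finally, $(E,V^+)$ is coupled by Lemma~\ref{criterion}(i).
\end{proof}

\begin{theorem}[Geelen, Gerards, and Whittle]\label{main}
For every coupled rooted matroid $(M,Q,X)$ there is an independent set $V$ of $Q$, containing $X$, such that $(M,Q,V)$ is a patchwork.
\end{theorem}

\begin{proof}
If $|X|\le 3$, take $V=X$. Otherwise, as in Section~\ref{rooted}, regard $(M,Q,X)$ as a coupled rooted set $(E,X)$. Let $V$ be a maximal independent set with $X\subseteq V\subseteq\spn{E,X}$ such that $(E,V)$ is coupled. For any $x\in V$, Lemma~\ref{one root} applied to $(E,V)$ gives $V^+=V$, by maximality. So no bridge of $(E,V)$ has more than three attachments.
\end{proof}

We finish with the result stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{5conn}]
Let $E$ be the set of columns of $A$, and choose $V\subseteq\spn{E}$ as in the last proof. Suppose that some bridge $B$ of $(E,V)$ is not contained in $\spn{V}$. Then $E\setminus B$ is not spanning. Moreover, $\spn{B}\cap\spn{V}$ has dimension at most three and contains $\spn{B}\cap\spn{E\setminus B}$. Since $|V|\ge 4$, the set $B$ is not spanning either, and $(B,E\setminus B)$ contradicts vertical $5$-connectivity. Thus $V$ is a basis of $\spn{E}$. By Lemma~\ref{criterion}(i), writing the columns in this basis gives the required frame matrix.
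\end{proof}

\section*{Statement of AI use}
This paper, including its proofs, was produced by an AI system. It has not been refereed or formally verified.

\end{document}
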